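\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\Prb}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{{\scriptscriptstyle\mathrm{DTBLAS}}}

\begin{document}

\title{Rate-Constrained Link Activation in Rayleigh Fading:\\ A Short Proof of Asymptotic Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among $n$ wireless links with independent Rayleigh fading, as many as possible are to be activated so that each supports a rate $\lambda$. Ebrahimi and Khandani showed that a double-threshold activation strategy is asymptotically optimum as $\lambda\to0$ and as $\lambda\to\infty$. Their proof relies on the concentration of the clique number of a random graph and on a Cram\'er-type refinement of the central limit theorem. A short proof that needs neither result is given here. It rests on one counting lemma, whose proof uses only the independence of the gains seen by different receivers. The lemma yields both the upper bound and the number of links chosen by the strategy. It also shows that the optimum number of links is asymptotic to $\frac1\lambda\log n$ for every fixed $\lambda$, which closes the gap that remained at intermediate rates. The behavior of the strategy in the noise-limited regime follows from the same estimates.
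\end{abstract}

\begin{IEEEkeywords}
Link activation, Rayleigh fading, rate constraint, scaling law, second moment method.
\end{IEEEkeywords}

\section{Introduction}

Links that share a wireless medium interfere with one another, so only a limited number of them can sustain a given rate at the same time. How this number grows with the size of the network depends on the propagation model. Following \cite{Gupta}, much of the literature lets distance determine the channel gains. In the models of \cite{Gowaikar,Etkin,EMK}, the gains are instead independent random variables. For single-hop communication in Rayleigh fading, it is shown in \cite{EMK} that the maximum throughput of $n$ links is asymptotic to $\log n$ when no rate constraint is imposed.

Ebrahimi and Khandani \cite{EK} required every active link to support a fixed rate $\lambda$. They bounded the number of active links by $\frac1\lambda\log n$ and introduced the double-threshold-based link activation strategy (DTBLAS). Their main result \cite[Theorem 9]{EK} is that DTBLAS meets the bound in the limits $\lambda\to0$ and $\lambda\to\infty$. The proof has four parts. A union bound gives the converse. The clique number theorem for random graphs gives the size of the active set. A large-deviation form of the central limit theorem controls the individual rates. Finally, the solution of a transcendental equation is expanded to find the thresholds. A further clique number theorem, for vanishing edge probability, is proved in \cite{EK} to treat the noise-limited regime.

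In this paper, we prove the same theorem without any result on random graphs. The idea is to group the constraints by receiver. A set of $k$ links is acceptable when each of its $k$ receivers passes a test, and distinct receivers see independent gains. If one test is passed with probability $q$, then two sets sharing $\ell$ links are both acceptable with probability at most $q^{2k-\ell}$, whatever the test may be. The second moment is therefore bounded by a geometric series. This single estimate covers the optimum solution and DTBLAS in both regimes. The individual rates are then handled by Hoeffding's inequality, the only result we quote, and one explicit cross-gain threshold serves for both limits of $\lambda$.

The model, the strategy, the union bound, and the function $F$ in \eqref{F} are taken from \cite{EK}. The second moment method for cliques is classical \cite{BE,Matula}. Successful sets of links are counted by the probabilistic method in \cite[Chapter 8]{Etkin} and, for a relay network, in \cite[Theorem 2]{Cui}, where the upper and lower bounds differ by a factor of two. For cliques, our overlap estimate amounts to replacing $\binom{\ell}{2}$ by $\ell(k-1)/2$, a shortcut familiar from the planted clique problem (see, e.g., \cite{WuXu}). What we add is the observation that this estimate holds for arbitrary tests at independent receivers, including the rate constraint itself. As a result, the upper bound of \cite{EK} is shown to be tight to first order for every $\lambda$.

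Section \ref{model} defines the problem and the strategy. Section \ref{upper} contains the counting lemma and determines the optimum. DTBLAS is analyzed in Section \ref{lower}, and the main theorem is proved in Section \ref{opt}. Section \ref{noise}, on which the main theorem does not depend, treats the noise-limited regime. Section \ref{concl} concludes the paper.

\emph{Notation:} Logarithms are natural, $L=\log n$, and $\mathcal N_n=\{1,\dots,n\}$. Probability and expectation are written $\Prb$ and $\E$. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$,'' and $f\sim g$ for $f/g\to1$. Limits of random quantities are in probability. The limit in $n$ is always taken first, with the rate and the signal-to-noise ratio fixed.

\section{Network Model and Problem Formulation}\label{model}

We use the model of \cite{EK}. The gain from transmitter $j$ to receiver $i$ is $g_{ji}$, and the $n^2$ gains are independent exponential random variables of mean one. The links in a set $\A\subseteq\mathcal N_n$ transmit with a common signal-to-noise ratio $\rho>0$, and the others are off. Link $i\in\A$ then supports the rate
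\begin{equation}
r_i=\log\left(1+\frac{g_{ii}}{1/\rho+I_i}\right),\qquad I_i=\sum_{j\in\A\setminus\{i\}}g_{ji}.
\end{equation}
Fix $\lambda>0$ and put $\gamma_0=e^\lambda-1$. The set $\A$ is \emph{feasible} if $r_i\ge\lambda$ for all its links, that is, if
\begin{equation}\label{feas}
g_{ii}\ge\gamma_0(1/\rho+I_i),\qquad\forall i\in\A.
\end{equation}
Its throughput is then $\lambda|\A|$. The scaling factors of the number of links and of the throughput are $\kappa=\lim|\A|/L$ and $\tau=\lambda\kappa$. Let $k_c^*$ be the largest size of a feasible set, and let $\kappa_c^*$ and $\tau_c^*$ be the corresponding scaling factors.

\emph{DTBLAS \cite{EK}:} Given thresholds $\Delta$ and $\delta$, call $\A$ \emph{admissible} if
\begin{equation}\label{adm}
g_{ii}>\Delta\quad\text{and}\quad g_{ji}\le\delta\ \ \forall j\in\A\setminus\{i\},\qquad\forall i\in\A.
\end{equation}
Activate a largest admissible set.

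Ties are broken by a fixed rule, say lexicographically, so that the choice depends only on how the gains compare with the thresholds. This convention is implicit in \cite{EK}, where the selected cross gains are treated as independent truncated exponentials. We show at the end of Section \ref{opt} that the main theorem holds without it.

Let $\kappa_\D^*$ be the supremum of the scaling factors attained by DTBLAS, over all choices of thresholds for which its output is a.a.s.\ feasible. The thresholds may depend on $n$. Let $\tau_\D^*=\lambda\kappa_\D^*$.

\section{Upper Bound and Its Tightness}\label{upper}

In both \eqref{feas} and \eqref{adm}, the condition on link $i$ involves only the vector $Z_i=(g_{1i},\dots,g_{ni})$, and $Z_1,\dots,Z_n$ are independent. The following lemma uses nothing else.

\begin{lemma}\label{count}
For each $\A\subseteq\mathcal N_n$ and $i\in\A$, let $\mathcal E_i(\A)$ be an event determined by $Z_i$, whose probability $q_k>0$ depends only on $k=|\A|$. Call $\A$ \emph{good} if $\mathcal E_i(\A)$ occurs for all $i\in\A$. Then, for $1\le k\le n$,
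\begin{equation}\label{twosided}
1-\frac{k^2}{nq_k}\ \le\ \Prb(\text{some set of size $k$ is good})\ \le\ \left(\frac{enq_k}{k}\right)^k.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $q=q_k$, and let $Y$ be the number of good sets of size $k$. By independence, $\E(Y)=\binom nk q^k\le(enq/k)^k$, which gives the upper bound.

For the lower bound, we may assume $x=k^2/(nq)<1$. If two $k$-sets $\A$ and $\B$ are good, then $\mathcal E_i(\A)$ occurs for every $i\in\A$, and $\mathcal E_i(\B)$ occurs for every $i\in\B\setminus\A$. These events concern distinct receivers, so
\begin{equation}\label{overlap}
\Prb(\A\text{ and }\B\text{ are good})\le q^{2k-|\A\cap\B|}.
\end{equation}
A uniformly chosen $k$-set $\B$ contains $\ell$ prescribed links with probability at most $(k/n)^\ell$. Hence, for each $\A$, the fraction of sets $\B$ with $|\A\cap\B|=\ell$ is at most $\binom k\ell(k/n)^\ell\le(k^2/n)^\ell$. Summing \eqref{overlap} over all ordered pairs, we obtain
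\[
\frac{\E(Y^2)}{\E(Y)^2}\le\sum_{\ell\ge0}\left(\frac{k^2}{n}\right)^{\ell}q^{-\ell}=\frac1{1-x}.
\]
By the Cauchy--Schwarz inequality, $\Prb(Y>0)\ge\E(Y)^2/\E(Y^2)\ge1-x$.
\end{IEEEproof}

\begin{corol}\label{size}
Assume in addition that subsets of good sets are good and that $q_k=e^{-a-b(k-1)}$. Here $a$ and $b$ may depend on $n$, subject to $0\le a\le L$ and $b\ge b_0$ for a constant $b_0>0$. Then the largest size $K$ of a good set a.a.s.\ satisfies
\begin{equation}\label{sizeeq}
\left|K-\frac{L-a}{b}\right|\le1+\frac{3\log L}{b}.
\end{equation}
\end{corol}

\begin{IEEEproof}
We have $nq_k=e^{L-a-b(k-1)}$. For $k=\lceil(L-a+\log L)/b\rceil+1$, this is at most $1/L$, so \eqref{twosided} gives $\Prb(K\ge k)\le(e/L)^k\to0$.

Next take $k=\lfloor(L-a-3\log L)/b\rfloor$. If $k<1$, then $K\ge k$ trivially. Otherwise $nq_k\ge L^3$ and $k\le L/b_0$, so \eqref{twosided} gives $\Prb(K<k)\le1/(b_0^2L)\to0$.
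\end{IEEEproof}

We first apply these results to feasible sets.

\begin{theorem}\label{optimum}
For every $\lambda>0$, a.a.s.
\begin{equation}\label{opteq}
L-O(\log L)\ \le\ \lambda k_c^*\ <\ L-\log L+c,
\end{equation}
where $c=\lambda+2+\log\lambda$. In particular, $\kappa_c^*=1/\lambda$ and $\tau_c^*=1$.
\end{theorem}

\begin{IEEEproof}
Let $\mathcal E_i(\A)$ be the inequality in \eqref{feas}. Deleting links only reduces interference, so subsets of good sets are good. Conditioning on $I_i$ and using $\E(e^{-\gamma_0g_{ji}})=1/(1+\gamma_0)=e^{-\lambda}$, we find
\[
q_k=\E\left(e^{-\gamma_0(1/\rho+I_i)}\right)=e^{-\gamma_0/\rho-\lambda(k-1)}.
\]
Corollary \ref{size} with $a=\gamma_0/\rho$ and $b=\lambda$ gives $\lambda k_c^*=L+O(\log L)$ a.a.s. For the sharper upper bound, take $k=\lceil(L-\log L+c)/\lambda\rceil$. Then $nq_k\le L/(\lambda e^2)$ and $k\sim L/\lambda$, so the right side of \eqref{twosided} is at most $(1/e+o(1))^k\to0$.
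\end{IEEEproof}

The upper bound in \eqref{opteq} is that of \cite[Theorem 1]{EK}. The lower bound shows that the inequality $\kappa_c^*<1/\lambda$ stated there should be read as non-strict.

\section{Lower Bound: The Double-Threshold Strategy}\label{lower}

In this section, $\A$ is the output of DTBLAS and $k=|\A|$. For a mean-one exponential variable $g$, define
\begin{equation}\label{F}
h=-\log\Prb(g\le\delta)=\log\left(1+\frac1{e^\delta-1}\right),\qquad
\hat\mu=\E(g\mid g\le\delta),\qquad
F(\delta)=h+\gamma_0\hat\mu.
\end{equation}
The next lemma describes the size of $\A$ and the gains inside it.

\begin{lemma}\label{active}
Let $\Delta\in[0,L]$ and $\delta>0$ depend on $n$, with $\delta$ bounded. Then a.a.s.
\begin{equation}\label{kD}
\left|k-\frac{L-\Delta}{h}\right|\le1+\frac{3\log L}{h}.
\end{equation}
If moreover $k\to\infty$ in probability, then a.a.s.
\begin{equation}\label{gains}
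|I_i-(k-1)\hat\mu|\le\delta\sqrt{k\log k},\qquad \Delta<g_{ii}\le\Delta+2\log k,\qquad\forall i\in\A.
\end{equation}
\end{lemma}

\begin{IEEEproof}
In a fixed set of $m$ links, each link satisfies its condition in \eqref{adm} with probability $e^{-\Delta-h(m-1)}$. Subsets of admissible sets are admissible, and $h$ is bounded away from zero. Thus \eqref{kD} is Corollary \ref{size} with $a=\Delta$ and $b=h$.

Now condition on the outcomes of all $n^2$ comparisons of a gain with its threshold. This fixes $\A$. Since each comparison involves one gain, the gains remain independent. For $i\in\A$, the excess $g_{ii}-\Delta$ is exponential with mean one, and $I_i$ is a sum of $k-1$ independent variables with values in $[0,\delta]$ and mean $\hat\mu$.

Hoeffding's inequality \cite[Theorem 2]{Hoeffding} states that a sum $S$ of $m$ independent variables with values in $[0,\delta]$ satisfies $\Prb(|S-\E(S)|>t)\le2e^{-2t^2/(m\delta^2)}$. Hence, for $k\ge2$ and a given $i$, the first condition in \eqref{gains} fails with conditional probability at most $2/k^2$. The second fails with conditional probability $1/k^2$. By the union bound, \eqref{gains} fails with conditional probability at most $3/k$. Since $k\to\infty$ in probability, the unconditional probability tends to zero.
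\end{IEEEproof}

\begin{theorem}\label{achieve}
Fix $\delta>0$, and let $\kappa=1/F(\delta)$ and $\Delta=\gamma_0\hat\mu\kappa L+L^{2/3}$. Then the output of DTBLAS is a.a.s.\ feasible, and $k/L\to\kappa$. Consequently, $\kappa_\D^*\ge1/F(\delta)$.
\end{theorem}

\begin{IEEEproof}
Since $h\kappa+\gamma_0\hat\mu\kappa=1$, we have $L-\Delta=h\kappa L-L^{2/3}$, which is positive for large $n$. By \eqref{kD}, a.a.s.\ $k=\kappa L-L^{2/3}/h+O(\log L)$. Thus $k/L\to\kappa$, and $k\le\kappa L$ a.a.s. By \eqref{gains}, a.a.s.\ every active link satisfies
\[
\gamma_0(1/\rho+I_i)\le\gamma_0\hat\mu\kappa L+O\left(\sqrt{L\log L}\right)<\Delta<g_{ii},
\]
which is \eqref{feas}.
\end{IEEEproof}

This is the performance found in \cite{EK}, for every $\lambda$ and $\delta$. Indeed, for fixed $\delta$ and $\Delta=(1-\alpha')L$ with $0<\alpha'<1$, Lemma \ref{active} gives $k/L\to\alpha'/h$ and, a.a.s.\ for all active links,
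\[
r_i=\log\left(1+\frac{(1-\alpha')h}{\alpha'\hat\mu}\right)+O\left(\sqrt{\frac{\log L}{L}}\right),
\]
as in \cite[Lemmas 7 and 8]{EK}. Equating the main term to $\lambda$ gives $\alpha'/h=1/F(\delta)$. The optimized scaling factor of \cite{EK} is therefore $\sup_\delta1/F(\delta)$.

\section{Optimality Results}\label{opt}

Theorems \ref{optimum} and \ref{achieve} give, for every $\delta>0$,
\begin{equation}\label{sandwich}
\frac{\lambda}{F(\delta)}\le\tau_\D^*\le\tau_c^*=1.
\end{equation}
There is no need to minimize $F$. We take $\delta=2/\gamma_0$, a value suggested by the large-$\lambda$ expansion in \cite{EK}, and bound $F$ in two ways.

\paragraph{Large $\lambda$} The exponential density is decreasing, so $\hat\mu\le\delta/2$. Also, $e^\delta-1\ge\delta$ gives $h\le\log(1+1/\delta)$. Hence
\begin{equation}\label{large}
F(2/\gamma_0)\le1+\log(1+\gamma_0/2)=\lambda+\log(e/2)+\log(1+e^{-\lambda}).
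\end{equation}

\paragraph{Small $\lambda$} We have $\hat\mu\le1$ and $h\le1/(e^\delta-1)\le6/\delta^3\le\gamma_0^3$. Hence
\begin{equation}\label{small}
F(2/\gamma_0)\le\gamma_0+\gamma_0^3=\lambda+\lambda^2/2+O(\lambda^3).
\end{equation}

We can now prove the main theorem of \cite{EK}.

\begin{theorem}\label{main}
For every $\rho>0$, the scaling factors of DTBLAS and of the optimum solution satisfy
\begin{align}
\lim_{\lambda\to\infty}(\tau_\D^*-\tau_c^*)&=0,&\lim_{\lambda\to\infty}(\kappa_\D^*-\kappa_c^*)&=0,\\
\lim_{\lambda\to0}(\tau_\D^*-\tau_c^*)&=0,&\lim_{\lambda\to0}\frac{\kappa_\D^*}{\kappa_c^*}&=1.
\end{align}
\end{theorem}

\begin{IEEEproof}
Substituting \eqref{large} and \eqref{small} in \eqref{sandwich} yields
\[
0\le\tau_c^*-\tau_\D^*\le
\begin{cases}
\lambda^{-1}\log(e/2)+O(\lambda^{-2}),&\lambda\to\infty,\\
\lambda/2+O(\lambda^2),&\lambda\to0.
\end{cases}
\]
This proves the two statements on $\tau$. The other two follow from $\kappa_c^*-\kappa_\D^*=(\tau_c^*-\tau_\D^*)/\lambda$ and $\kappa_\D^*/\kappa_c^*=\tau_\D^*$.
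\end{IEEEproof}

These error bounds agree with the expansions in \cite{EK}. The proof applies unchanged if $\kappa_\D^*$ is defined as $\sup_\delta1/F(\delta)$, since \eqref{sandwich} still holds.

\emph{Remark (arbitrary ties):} Theorem \ref{main} holds however a largest admissible set is chosen. For large $\lambda$, use the deterministic bound $I_i\le\delta k$ instead of \eqref{gains}. The proof of Theorem \ref{achieve} then works with $\delta$ in place of $\hat\mu$, and $\delta=1/\gamma_0$ gives $\tau_\D^*\ge\lambda/(\lambda+1)$.

For small $\lambda$, fix $0<\kappa<1/\gamma_0$ and take $\delta=3L$ and $\Delta=L-\log(\kappa L)$. With probability at least $1-1/n$, no cross gain exceeds $\delta$. The output is then the unique set $\{i:g_{ii}>\Delta\}$, as in the single-threshold strategy of \cite{EMK}. This set is independent of the cross gains, and its size is binomial with mean $\kappa L$. For any fixed $\epsilon>0$, a Chernoff bound and a union bound give $\max_iI_i\le(1+\epsilon)\kappa L$ a.a.s. Since $\Delta\sim L$, the set is a.a.s.\ feasible. Hence $\tau_\D^*\ge\lambda/\gamma_0$, which tends to one as $\lambda\to0$.

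\section{Noise-Limited Regime}\label{noise}

Lemma \ref{active} allows $\delta$ to tend to zero. It therefore also covers the regime of \cite[Section VII]{EK}, in which the interference stays bounded and the rates depend on $\rho$.

\begin{theorem}
Fix $\beta>0$ and $\Delta>0$, and let $\delta=2\beta(\log L)/L$. Then the output $\A$ of DTBLAS and its size $k$ satisfy
\[
\frac{k\log L}{L}\to1,\qquad\max_{i\in\A}|I_i-\beta|\to0,\qquad
\frac{\log L}{L}\sum_{i\in\A}r_i\to\E\log\left(1+\frac{\Delta+g}{1/\rho+\beta}\right),
\]
where $g$ is exponential with mean one. If $\Delta>\gamma_0(1/\rho+\beta)$, then $\A$ is a.a.s.\ feasible.
\end{theorem}

\begin{IEEEproof}
Here $h\sim\log L$ and $\hat\mu\sim\delta/2$. By \eqref{kD}, $k\sim L/\log L$. It follows that $(k-1)\hat\mu\to\beta$ and $\delta\sqrt{k\log k}\to0$. Thus \eqref{gains} gives the second limit and the claim on feasibility.

Replacing $I_i$ by $\beta$ changes $r_i$ by at most $\rho|I_i-\beta|$. Under the conditioning used in Lemma \ref{active}, the variables $g_{ii}-\Delta$, $i\in\A$, are independent copies of $g$. The third limit now follows from the weak law of large numbers.
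\end{IEEEproof}

By $g\ge0$ and Jensen's inequality, the last limit lies between the values obtained by replacing $g$ with $0$ and with $1$. These are the two bounds of \cite[Lemma 12]{EK}.

\section{Conclusion}\label{concl}

The asymptotic optimality of DTBLAS follows from one counting lemma, Hoeffding's inequality, and the choice $\delta=2/\gamma_0$. The lemma locates the size of the active set only to within $O(\log\log n)$. This is coarser than the clique number theorem, but it is all that the scaling factors require. In exchange, the lemma applies to any condition that can be checked separately at each receiver. Applied to the rate constraint itself, it shows that a throughput asymptotic to $\log n$ is attainable at every fixed rate.

\end{document}
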